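# The Relay Channel with Feedback to the Sender: Capacity Results from a Strengthened Cutset Bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** The capacity of the relay channel is known when the destination's output is fed back to the relay. It has remained open when feedback reaches only the sender. We extend the strengthened cutset bound of El Gamal, Gohari and Nair to this setting, and we give a coding scheme that attains the same expression under one side condition.

This determines the capacity of every discrete memoryless relay channel that has a large enough noiseless broadcast component, when the sender observes the relay's output or both outputs. For the Gaussian relay channel, it determines the capacity under each of the three possible feedback signals up to a gap that vanishes as the capacity grows, uniformly in the channel gains. With feedback from the relay, the answer is a closed-form expression strictly below the cutset bound. With feedback from the destination, it is the cutset bound. We also find the exact Gaussian capacity in two parameter ranges.

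## 1. Introduction

In the relay channel [1], a sender $X$ communicates with a destination $Y$, helped by a relay that observes $Y_r$ and transmits $X_r$. Cover and El Gamal [2] proved that the cutset bound is the capacity when the relay is also given the past values of $Y$. Their argument uses the physical degradedness that this feedback creates. It does not apply when $Y_r$, $Y$, or both are fed back only to the sender.

These *partial feedback* configurations were studied by Gabbai and Bross [4] and by Bross and Wigger [5], who obtained achievable rates. To our knowledge, the cutset bound has remained the best general upper bound. The Gaussian capacity was not known even to within a vanishing gap at high signal-to-noise ratio (SNR).

Without feedback, the cutset bound has been improved several times. Wu, Barnes and Özgür [7] did so for the Gaussian channel with orthogonal receiver components, and Bai, Wu and Özgür [8] rederived that result by optimal transport. El Gamal, Gohari and Nair [6] treated the general relay channel. Their idea is to retain the terms that the cutset argument discards and to express them through one variable, made of the relay's past and the destination's future. The method has recently been adapted to diamond networks [9]. None of these works considers feedback.

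The bound in [6] resembles the compress-forward rate, with one difference. Its auxiliary variable $V$ may depend on both $X$ and $Y_r$, so the relay cannot generate it. Our starting point is that a sender with feedback can generate it. The sender must then describe $V$ to the relay. This description also reaches the destination and helps it decode, and its cost is exactly the penalty term in the bound.

**Organization of the paper and summary of the results.** Section 2 states the results, and Section 3 proves them in the same order.

**Section 2.1.** Theorem 1 is an upper bound under feedback. Theorem 2 is a lower bound given by the same expression, subject to a side condition.

**Section 2.2.** Theorem 3 shows that the two bounds coincide for channels with a noiseless broadcast component.

**Section 2.3.** Theorems 4 and 5 give the Gaussian capacity up to a vanishing gap. Proposition 1 gives it exactly when both outputs are fed back and the relay-to-destination link is strong.

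**Section 2.4.** Corollary 1 treats Gaussian channels with orthogonal receiver components. It includes an exact result for feedback from the destination alone.

## 2. Definitions and statement of the results

Our notation follows [3], except that logarithms are natural. We write $\mathsf C(x)=\frac12\ln(1+x)$.

The channel $p(y,y_r|x,x_r)$ is memoryless. The *feedback signal* $F$ is one of $Y_r$, $Y$ and $(Y,Y_r)$. The message $M$ is uniform on $[1:e^{nR}]$. At time $i$ the sender transmits $x_i(M,F^{i-1})$ and the relay transmits $x_{ri}(Y_r^{i-1})$. The destination estimates $M$ from $Y^n$, and the average error probability must tend to zero. We denote the three capacities by $C_{\rm r}$, $C_{\rm d}$ and $C_{\rm rd}$, respectively. Each is at most the cutset bound [2].

### 2.1. Bounds for the discrete memoryless relay channel

For an auxiliary random variable $V$, define

$$I_1(V)=I(X,X_r;Y)-I(V;Y_r|X,X_r,Y),$$

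$$I_2(V)=I_1(V)+I(V;Y_r|X_r)-I(V,X_r;Y).$$

Let

$$R_F^*=\max_{p(x,x_r)\,p(v|x,x_r,f)}\ \min\{I_1(V),I_2(V)\}.$$

It suffices to take $|\mathcal V|\le|\mathcal X||\mathcal X_r||\mathcal F|+1$.

**Theorem 1.** *If $F=Y_r$ or $F=(Y,Y_r)$, then the capacity is at most $R_F^*$.*

*Remark 1.* For $F=Y_r$, this is the expression obtained from [6, Theorem 1] by dropping its second auxiliary variable. We use the identification $V_i=(Y_r^{i-1},Y_{i+1}^n)$ from [6], and arrange the argument so that the input may depend on past outputs.

Call a channel *connected* if, without feedback, a positive rate is achievable from the sender to the relay, and also from the sender to the destination.

**Theorem 2.** *Consider a connected channel with any of the three feedback signals. Fix $p(u,x,x_r)\,p(v|u,x,x_r,f)$ and let*

$$R=\min\{I_1(U,V),\,I_2(U,V)\},$$

*where the pair $(U,V)$ takes the place of $V$. Then $R$ is achievable provided that*

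$$R>I(X;Y,V|U,X_r).\tag{1}$$

*Outline of the proof.* After each block, the sender selects a codeword $V^n$ that describes its input and the feedback. A hash of this description becomes part of the codeword $U^n$ in the next block. The relay recovers the descriptions by backward decoding and forwards a second hash. The sender knows that second hash, so the two transmit coherently. Condition (1) ensures that the $U$ layer has room for the first hash.

*Remark 2.* Descriptions formed by a sender from feedback appear in the broadcast scheme of Shayevitz and Wigger [10]. Letting the sender choose what a relay forwards is the principle of distributed decode-forward [11]. Here these ideas are combined to reproduce the upper bound.

### 2.2. Channels with a noiseless broadcast component

Give the sender a second input $X_0$ that both the relay and the destination receive without noise. The input is then $(X_0,X)$, and the outputs are $(X_0,Y_r)$ and $(X_0,Y)$. Put $B=\ln|\mathcal X_0|$.

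**Theorem 3.** *Let $p(y,y_r|x,x_r)$ be any discrete memoryless relay channel, and let $|\mathcal X_0|\ge\max\{2,|\mathcal X|\}$. If $F=Y_r$ or $F=(Y,Y_r)$, then the capacity of the enlarged channel is*

$$B+R_F^*,$$

*where $R_F^*$ is computed for the original channel.*

### 2.3. The Gaussian relay channel

Let

$$Y_r=g_{12}X+Z_r,\qquad Y=g_{13}X+g_{23}X_r+Z.$$

The gains are positive, and $Z,Z_r$ are independent standard normal variables. Each input has expected average power at most $P$. Put $S_{jk}=g_{jk}^2P$. For $\rho\in[0,1]$ define

$$a=(1-\rho^2)S_{13},\qquad b=(1-\rho^2)S_{12},\qquad A=S_{13}+S_{23}+2\rho\sqrt{S_{13}S_{23}}.\tag{2}$$

Note that $a<A$. We state the results in terms of effective SNRs, defined by $C_{\rm r}=\mathsf C(\Gamma_{\rm r})$ and likewise for $\Gamma_{\rm d}$ and $\Gamma_{\rm rd}$. Let

$$\Gamma_{\rm CS}=\max_\rho\min\{A,\ a+b\},\qquad \Gamma^*=\max_\rho\min\Big\{A,\ a+b-\frac{ab}{A}\Big\}.$$

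The cutset bound is $\mathsf C(\Gamma_{\rm CS})$.

**Theorem 4 (feedback from the relay).** *For all gains and powers,*

$$\Gamma^*-\min\Big\{2\max\Big(1,\frac{S_{13}}{S_{12}}\Big),\ \sqrt{2(1+\Gamma^*)}\Big\}\ \le\ \Gamma_{\rm r}\ \le\ \Gamma^*\ <\ \Gamma_{\rm CS}.$$

Thus $C_{\rm r}=\mathsf C(\Gamma^*)-O(1/P)$ for fixed gains. Moreover, the gap tends to zero as $\Gamma^*\to\infty$, however the gains vary.

**Theorem 5 (feedback from the destination).** *For all gains and powers,*

$$\Gamma_{\rm d}\ \ge\ \max_{\rho,\theta\in[0,1]}\min\Big\{A,\ (1-\theta)b+\frac{\theta a(1+b)}{1+\theta b}\Big\}.\tag{3}$$

*Consequently,*

$$\Gamma_{\rm CS}-2\sqrt{\Gamma_{\rm CS}}\ \le\ \Gamma_{\rm d}\ \le\ \Gamma_{\rm rd}\ \le\ \Gamma_{\rm CS}.$$

*Remark 3.* Suppose that all three SNRs equal $S$. The maximizing correlation in $\Gamma^*$ is $\rho=2/\sqrt3-1$, and we obtain the following.

| Setting | Effective SNR |
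|---|---|
| Decode-forward, no feedback | $S$ |
| Gaussian compress-forward, no feedback | less than $4S/3$ |
| Capacity, feedback from the relay | $8S/(3\sqrt3)-O(1)\approx1.54\,S$ |
| Capacity, feedback from the destination or from both | $2S-O(\sqrt S)$ |

At high SNR, feedback from the destination is therefore worth about $0.19$ bit more than feedback from the relay.

By Theorem 4, feedback from the relay alone never attains the cutset bound. Feedback of both outputs can attain it exactly.

**Proposition 1.** *If $S_{23}\ge(1+S_{13})(S_{12}+S_{13})$, then $C_{\rm rd}=\mathsf C(S_{12}+S_{13})$.*

### 2.4. Orthogonal receiver components

Now let $Y=(Y_1,Y_2)$, where $Y_1=g_{13}X+Z$, $Y_2=g_{23}X_r+Z'$, and $Z'$ is a further independent standard normal variable. Replace (2) by

$$a=S_{13},\qquad b=S_{12},\qquad 1+A=(1+S_{13})(1+S_{23}),$$

and omit the maximization over $\rho$.

**Corollary 1.** *With these definitions, Theorems 4 and 5 remain valid, except that $\Gamma^*=\Gamma_{\rm CS}$ when $b\ge A$. In particular,*

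$$C_{\rm d}=C_{\rm rd}=\mathsf C(S_{13})+\mathsf C(S_{23})\qquad\text{whenever}\qquad A\le S_{12}+S_{13}-2\sqrt{S_{13}}.$$

*Remark 4.* Decode-forward attains this rate only for $A\le S_{12}$. The range in Corollary 1 includes channels whose relay is weaker than the destination.

*Remark 5.* In this model, $\mathsf C(\Gamma^*)$ is the no-feedback upper bound of [7] and [6, Proposition 2]. Corollary 1 shows that this bound is the high-SNR capacity with feedback from the relay.

## 3. Proofs of the results

Throughout, $\varepsilon=I(V;Y_r|X,X_r,Y)$. Expanding the definitions gives

$$I_1(V)=H(Y)-H(Y|X,X_r)-\varepsilon,\tag{4}$$

$$I_2(V)=H(Y_r|X_r)+H(Y|V,X_r)-H(Y_r|V,X_r)-H(Y|X,X_r)-\varepsilon.\tag{5}$$

### 3.1. Proof of Theorem 1

Fix a code, and let

$$V_i=(Y_r^{i-1},Y_{i+1}^n),\qquad \varepsilon_i=I(V_i;Y_{ri}|X_i,X_{ri},Y_i).$$

The inputs $(X_i,X_{ri})$ are functions of $(M,Y^{i-1},Y_r^{i-1})$, and the channel is memoryless. Hence

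$$\begin{aligned}
H(Y^n|M)&=H(Y^n,Y_r^n|M)-H(Y_r^n|M,Y^n)\\
&=\sum_i\big[H(Y_i,Y_{ri}|X_i,X_{ri})-H(Y_{ri}|M,Y^n,Y_r^{i-1})\big]\\
&\ge\sum_i\big[H(Y_i,Y_{ri}|X_i,X_{ri})-H(Y_{ri}|X_i,X_{ri},Y_i,V_i)\big]\\
&=\sum_i\big[H(Y_i|X_i,X_{ri})+\varepsilon_i\big].
\end{aligned}\tag{6}$$

We bound $H(Y^n)$ in two ways. The first is $H(Y^n)\le\sum_iH(Y_i)$. For the second, observe that

$$H(Y_r^{i-1},Y_i^n)-H(Y_r^i,Y_{i+1}^n)=H(Y_i|V_i)-H(Y_{ri}|V_i).$$

The left side telescopes, as in the Csiszár–Körner–Marton identity. Since $X_{ri}$ is a function of $Y_r^{i-1}$, we obtain

$$\begin{aligned}
H(Y^n)&=H(Y_r^n)+\sum_i\big[H(Y_i|V_i)-H(Y_{ri}|V_i)\big]\\
&\le\sum_i\big[H(Y_{ri}|X_{ri})+H(Y_i|V_i,X_{ri})-H(Y_{ri}|V_i,X_{ri})\big].
\end{aligned}\tag{7}$$

Let $Q$ be uniform on $[1:n]$ and independent of all other variables. Set $V=(Q,V_Q)$ and $(X,X_r,Y,Y_r)=(X_Q,X_{rQ},Y_Q,Y_{rQ})$. Given $(X,X_r)$, the outputs are independent of $Q$, so $\varepsilon$ is the average of the $\varepsilon_i$. Subtracting (6) from each bound on $H(Y^n)$ and using (4) and (5) gives

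$$\tfrac1nI(M;Y^n)\le\min\{I_1(V),I_2(V)\}.\tag{8}$$

If $F=(Y,Y_r)$, no Markov condition on $V$ is required. If $F=Y_r$, then given $(M,Y_r^n)$ the variables $Y_i$ are independent, with laws $p(y|X_i,X_{ri},Y_{ri})$. Hence $V\to(X,X_r,Y_r)\to Y$ is a Markov chain. Fano's inequality completes the proof.

The cardinality bound follows from the support lemma [3, Appendix C]. We preserve the law of $(X,X_r,F)$ and the two quantities $H(Y|V,X_r)-H(Y_r|V,X_r)$ and $H(Y_r|V,X,X_r,Y)$. ∎

### 3.2. Proof of Theorem 2

Define

$$\Delta=\min\{I(U,V;Y_r|X_r),\ I(U,V,X_r;Y)\}-I(V;X,F|U,X_r).\tag{9}$$

The Markov structure of $(U,V)$ and the chain rule give

$$I(V;X,F|U,X_r)=I(V;X,Y|U,X_r)+I(U,V;Y_r|X,X_r,Y),$$

$$I(X;Y,V|U,X_r)+I(U,V,X_r;Y)=I(X,X_r;Y)+I(V;X,Y|U,X_r).$$

Subtracting the first identity from the second yields $I_1(U,V)$ on the right. It follows that

$$R=I(X;Y,V|U,X_r)+\Delta.\tag{10}$$

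Thus (1) is equivalent to $\Delta>0$. We may therefore choose $D>0$ and rates satisfying

$$R_V>I(V;X,F|U,X_r),\qquad R_0<I(X_r;Y),\qquad R_X<I(X;Y,V|U,X_r),\tag{11}$$

$$D+R_V<I(U,V;Y_r|X_r),\qquad D+R_V<I(U,V;Y|X_r)+R_0,\tag{12}$$

with $D+R_X$ arbitrarily close to $R$. If the upper limit on $R_0$ or $R_X$ is zero, that rate is set to zero. Fix any $K>R_V$.

**Codebooks.** There are $T+1$ frames. Each consists of $L$ blocks of length $n$, followed by a tail of length $cn$. Independently for every block, generate the following by conditionally i.i.d. sampling:

- codewords $x_r^n(j)$, for $j\in[1:e^{nR_0}]$;
- for each $j$, codewords $u^n(w|j)$, for $w=(k,d)\in[1:e^{nK}]\times[1:e^{nD}]$;
- for each $(j,w)$, codewords $x^n(m|j,w)$, for $m\in[1:e^{nR_X}]$;
- for each $(j,w)$, codewords $v^n(l|j,w)$, for $l\in[1:e^{nR_V}]$, using $p(v|u,x_r)$.

Also generate independent uniformly random hash functions $\kappa(w,l)\in[1:e^{nK}]$ and $\iota(w,l)\in[1:e^{nR_0}]$ for every block.

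**Encoding.** In each block, $(d,m)$ is a fresh message. The index $k$ is the value of $\kappa$ from the preceding block of the same frame. The index $j$ is the value of $\iota$ from the corresponding block of the preceding frame. An index with no predecessor is set to 1, and the last frame carries dummy messages.

The sender transmits $x^n(m|j,w)$, and the relay transmits $x_r^n(j)$. After the block, the sender chooses $l$ such that $v^n(l|j,w)$ is jointly typical with $(x_r^n,u^n,x^n,f^n)$. It then computes both hashes.

In the tail, the last value of $\kappa$ is sent to the relay and to the destination. By connectedness, this is possible with vanishing error for a constant $c$ that does not depend on $L$ or $n$.

**Decoding.** At the end of a frame, the relay works backward through the blocks. In each block it finds the unique $(w,l)$ that has the known value of $\kappa$ and whose codewords are jointly typical with $(x_r^n,y_r^n)$. The index $w$ supplies the hash for the preceding block. The relay can then compute all the values of $\iota$ needed in the next frame.

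The destination first decodes $j$ in every block, using the typicality of $(x_r^n(j),y^n)$. It then works backward through each message-bearing frame. It recovers $(w,l)$ from $y^n$ and both hashes, and then recovers $m$ from $(y^n,v^n)$.

**Error analysis.** It suffices to analyze each block when the relay uses the correct $j$ and the decoders are given the correct hashes, and then to apply the union bound. The indices $(j,w,m)$ are independent of that block's codebooks and hash functions.

1. The covering lemma and the first inequality in (11) provide a suitable $l$.
2. Given $(x_r^n,u^n,x^n,f^n)$, any output that is not fed back is memoryless and independent of the chosen $v^n$. By the conditional typicality lemma, all the true sequences are jointly typical with high probability.
3. The packing lemma and the other two inequalities in (11) exclude an incorrect $j$ and an incorrect $m$.
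4. An incorrect pair $(w',l')$ has the correct value of $\kappa$ with probability $e^{-nK}$, independently of typicality. Pairs with $w'=w$ therefore contribute at most $e^{n(R_V-K)}$ at either decoder.
5. For $w'\ne w$, the codewords are conditionally independent of the outputs given $x_r^n$. At the relay and at the destination, respectively, these pairs contribute at most
$$e^{n[D+R_V-I(U,V;Y_r|X_r)+\delta]}\quad\text{and}\quad e^{n[D+R_V-R_0-I(U,V;Y|X_r)+\delta]}.$$
Here $\delta$ vanishes with the typicality parameter. Both terms tend to zero by (12).

The overall rate is $(D+R_X)\frac{T}{T+1}\frac{L}{L+c}$. Letting $T$ and $L$ grow proves the theorem. ∎

**Gaussian alphabets.** We will use (9) and (10) with jointly Gaussian variables, where $V$ is a linear function of $(U,X,X_r,F)$ plus independent nondegenerate noise. This is justified by the usual discretization with input costs [3, Section 3.4].

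First quantize $(U,X,X_r)$ within the power constraints. The information quantities converge, because $(Y,Y_r,V)$ contains nondegenerate additive Gaussian noise. Next quantize the outputs, form $V$ from the quantized feedback, and quantize $V$. For finite inputs, the positive terms in (9) and (10) are lower semicontinuous. The subtracted term is bounded by the Gaussian maximum-entropy bound, which converges to the required value.

### 3.3. Proof of Theorem 3

For the converse, apply Theorem 1 to the enlarged channel and set $V'=(V,X_0)$. Then $V'$ satisfies the Markov condition for the original channel. The term $\varepsilon$ of the enlarged channel equals

$$I(V;Y_r|X_0,X,X_r,Y)=I(V';Y_r|X,X_r,Y).$$

We also have $H(X_0,Y)\le B+H(Y)$ and $H(X_0,Y_r|X_r)\le B+H(Y_r|X_r)$, as well as

$$H(X_0,Y|V,X_r)-H(X_0,Y_r|V,X_r)=H(Y|V',X_r)-H(Y_r|V',X_r).$$

By (4) and (5), the capacity is at most $B+R_F^*$.

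For achievability, note that a constant $V$ gives $R_F^*\ge0$. If $R_F^*=0$, the noiseless component alone suffices. Otherwise, take a distribution that attains $R_F^*$, and let $U=X_0$ be uniform and independent of it. The enlarged channel is connected, and the rate in Theorem 2 is $B+R_F^*$. Condition (1) holds because

$$I(X;Y,V|X_r)\le\ln|\mathcal X|\le B<B+R_F^*.\qquad∎$$

### 3.4. Proof of Theorem 4

**Upper bound.** The proof of (8) applies with differential entropies. All of them are finite: the power constraints bound them above, and $Y$ is not fed back. In particular, $I(Y_r^n;Y^n|M)\le I(X^n,X_r^n;Y^n)<\infty$.

In the resulting single-letter distribution, $Z$ is independent of $(V,X,X_r,Z_r)$, and $Z_r$ is independent of $(X,X_r)$. Writing $\Theta=(V,X,X_r)$, we have $\varepsilon=I(\Theta;Z_r)<\infty$. Equation (5) becomes

$$I_2=I(X;Y_r|X_r)+I(X;Y|V,X_r)-I(X;Y_r|V,X_r).\tag{13}$$

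Define $\rho_0$ by $\mathrm E[XX_r]=\rho_0P$, and use (2) with $\rho=|\rho_0|$. The variable $X'=X-\rho_0X_r$ satisfies $\mathrm E X'^2\le(1-\rho^2)P$. Hence

$$I(X;Y_r|X_r)\le\mathsf C(b),\qquad I(X,X_r;Y)\le\mathsf C(A).$$

Let $\lambda=\exp(2\min\{I_1,I_2\})$ and $\mu=e^{-\varepsilon}$. The bound on $I_1$ gives

$$\lambda\le\mu^2(1+A).\tag{14}$$

To bound $I_2$, we couple the two noises, following [8]. Lemma 1 in the Appendix gives a standard normal $G$ that is a function of $(\Theta,Z_r)$, is independent of $\Theta$, and satisfies $\mathrm E[GZ_r]\ge\mu$. Let $G'$ be a fresh standard normal variable. For $\tau\in[0,1)$, put

$$\tilde Z=\tau G+\sqrt{1-\tau^2}\,G',\qquad Y'=g_{13}X'+\tilde Z,\qquad Y_r'=g_{12}X'+Z_r.$$

Since $\tilde Z$ is standard normal and independent of $\Theta$, we have $I(X;Y|V,X_r)=I(X;Y'|V,X_r)$. For any $c\ge0$,

$$\begin{aligned}
I(X;Y|V,X_r)-I(X;Y_r|V,X_r)&\le I(X;Y'|V,X_r,Y_r')\\
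&\le I(\Theta,Z_r;\,Y'-cY_r')\\
&=h(Y'-cY_r')-h\big(\sqrt{1-\tau^2}\,G'\big)\\
&\le\frac12\ln\frac{(\sqrt a-c\sqrt b)^2+1+c^2-2c\tau\mu}{1-\tau^2}.
\end{aligned}$$

Choose $c=(\sqrt{ab}+\tau\mu)/(1+b)$ and substitute into (13). This gives

$$\lambda(1-\tau^2)\le1+a+b-2\tau\mu\sqrt{ab}-\tau^2\mu^2.$$

The right side decreases in $\mu$. By (14), we may replace $\mu$ by $\mu_0=\sqrt{\lambda/(1+A)}$. Rearranging,

$$\lambda\le1+a+b-2\tau\mu_0\sqrt{ab}+\tau^2\mu_0^2A.\tag{15}$$

We now use the identity

$$A-\Big(a+b-\frac{ab}A\Big)=\frac{(A-a)(A-b)}{A}.\tag{16}$$

If $b\ge A$, the minimum in the definition of $\Gamma^*$ is $A$, and (14) suffices. Suppose that $b<A$, and let $\tau_0=\sqrt{ab}/(\mu_0A)$. If $\tau_0<1$, then (15) with $\tau=\tau_0$ gives $\lambda\le1+a+b-ab/A$. If $\tau_0\ge1$, then

$$\lambda\le\frac{ab(1+A)}{A^2}\le1+\max\{a,b\}\le1+a+b-\frac{ab}A.$$

In every case $\lambda\le1+\Gamma^*$, so $\Gamma_{\rm r}\le\Gamma^*$.

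**Strictness.** Take a $\rho$ that attains $\Gamma^*$. Then $\rho<1$, so $a,b>0$. If $b<A$, (16) shows that $\Gamma^*<\min\{A,a+b\}$. If $b\ge A$, then $\Gamma^*=A<a+b$, and a small increase of $\rho$ makes $\min\{A,a+b\}$ larger than $\Gamma^*$. Hence $\Gamma^*<\Gamma_{\rm CS}$.

**Lower bound.** Keep this $\rho$. Decode-forward achieves $\mathsf C(\min\{A,b\})$ [2], which equals $\mathsf C(\Gamma^*)$ if $b\ge A$. So assume that $b<A$, and put

$$\eta=\frac{A-b}{1+A}\in(0,1).$$

We claim that

$$\Gamma^*-\Gamma_{\rm r}\le\frac{2(1+a)}{1+b}.\tag{17}$$

If $\eta(1+b)<2$, decode-forward proves the claim, because

$$\Gamma^*-b=\frac{a(A-b)}{A}=\eta\,a\,\frac{1+A}{A}\le\eta(1+a).$$

Now suppose that $\eta(1+b)\ge2$. Let $X=\rho X_r+U+W$, where $X_r,U,W$ are independent centered Gaussians with variances

$$P,\qquad(1-\theta)(1-\rho^2)P,\qquad\theta(1-\rho^2)P.$$

Write $a'=\theta a$ and $b'=\theta b$. Consider a variable $V$ that is a linear function of $W$ and the channel noises, plus an independent $N\sim\mathcal N(0,s)$. Assume that $V-N$ is a function of $(U,X,X_r,F)$. Define

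$$v_r=\operatorname{Var}(V\mid g_{12}W+Z_r),\qquad v_d=\operatorname{Var}(V\mid g_{13}W+Z).$$

Then (9) reads

$$e^{2\Delta}=\min\Big\{\frac{(1+b)\,s}{(1+b')\,v_r},\ \frac{(1+A)\,s}{(1+a')\,v_d}\Big\}.\tag{18}$$

Choose $\theta\in(0,1)$ so that $1+b'=\eta(1+b)$, and define $A'$ by $1+A'=\eta(1+A)$. Then

$$\frac{1+b'}{1+A'}=\frac{1+b}{1+A}=1-\eta,\qquad \frac{A'}{A}=\frac{b'+\eta}{b+\eta}>\theta.$$

In particular $A'>a'$. Take

$$V=\eta^{-1}g_{12}W+Z_r+N,\qquad s=\frac{1+a'+b'/\eta}{A'-a'}.$$

The sender can compute $Z_r$ from $(X,Y_r)$, so this choice is admissible. We have

$$v_r=s+\frac{(1-\eta)^2}{\eta^2}\cdot\frac{b'}{1+b'},\qquad v_d=s+1+\frac{b'}{\eta^2(1+a')}.$$

It follows that

$$(1+A')v_r-(1+a')v_d=(A'-a')s-1-a'-b'/\eta=0.$$

The two terms in (18) are therefore equal, with common value $s/(\eta v_r)$. Since $s>b'/(\eta(1+A'))$,

$$\frac{v_r}{s}<1+\frac{(1-\eta)^2}{\eta}\cdot\frac{1+A'}{1+b'}=\frac1\eta.$$

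Hence $\Delta>0$, and Theorem 2 applies. A direct calculation gives

$$I(X;Y,V|U,X_r)=\frac12\ln\frac{(1+a')v_d}{1+s},\qquad 1+s=\frac{A'}{\eta(A'-a')}.$$

By (10) and (18), the achieved rate satisfies

$$e^{2R}=\frac{(1+A)s}{1+s}=1+A-(A-b)\Big(1-\frac{a'}{A'}\Big).$$

Comparing with (16),

$$1+\Gamma^*-e^{2R}=\frac{a(A-b)}{A}\Big(1-\frac{\theta A}{A'}\Big)\le\frac{a\eta}{b'+\eta}\le\frac{2a}{1+b}.$$

The first inequality uses $\theta A/A'\ge b'/(b'+\eta)$, and the second uses $b'\ge\eta(1+b)/2$. This proves (17).

Finally, $(1+a)/(1+b)\le\max\{1,S_{13}/S_{12}\}$, which gives the first gap in the theorem. Direct transmission gives $\Gamma^*-\Gamma_{\rm r}\le\Gamma^*-a\le b$. Together with (17), and since $a\le\Gamma^*$,

$$\Gamma^*-\Gamma_{\rm r}\le\sqrt{\frac{2b(1+a)}{1+b}}\le\sqrt{2(1+\Gamma^*)}.\qquad∎$$

### 3.5. Proof of Theorem 5

Fix $\rho<1$ and $\theta\in(0,1)$, and use $X=\rho X_r+U+W$ as above. The sender now knows $g_{13}W+Z$. Take

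$$V=g_{13}W-c\,(g_{13}W+Z)+N,\qquad c=\frac{a'}{1+a'+b'}.$$

Then

$$v_r=s+\frac{(1-c)^2a'}{1+b'}+c^2=s+\frac{a'}{1+a'+b'},\qquad v_d=s+\frac{a'}{1+a'}.$$

Also $I(X;Y,V|U,X_r)=\mathsf C(\Sigma)$, where $\Sigma=a'+a'/s$. As $s$ varies, $\Sigma$ takes every value above $a'$.

The second term in (18) equals $(1+A)/(1+\Sigma)$. The first term exceeds one exactly when

$$\Sigma<\Sigma_\theta:=b-b'+\frac{a'(1+b)}{1+b'}.$$

Thus $\Delta>0$ whenever $a'<\Sigma<\min\{A,\Sigma_\theta\}$, and this interval is nonempty. By (10), $\mathsf C(\Sigma)$ is achievable for each such $\Sigma$. This proves (3); the endpoints in $\rho$ and $\theta$ follow by continuity.

Next,

$$a+b-\Sigma_\theta=\theta b+\frac{a(1-\theta)}{1+\theta b}.$$

With $\theta b=\min\{b,\sqrt a\}$, this is at most $2\sqrt a$. Therefore

$$\Gamma_{\rm d}\ge\min\{A,\ a+b-2\sqrt a\}.\tag{19}$$

At a $\rho$ that attains $\Gamma_{\rm CS}$ we have $a\le\Gamma_{\rm CS}$, which gives the stated gap. ∎

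### 3.6. Proof of Proposition 1

The cutset bound gives the converse. For achievability, put $a=S_{13}$, $b=S_{12}$ and $\gamma=\sqrt{1+a+b}$. We may assume that the hypothesis holds strictly, since otherwise we can slightly reduce the sender's power.

We use the Schalkwijk–Kailath scheme [12] for the pair of receivers, in successive blocks of length $n$. The sender knows $X_{ri}$ from $Y_r^{i-1}$, so it can compute $\tilde Y_i=Y_i-g_{23}X_{ri}$. In each block it maps a message to one of $e^{nR}$ equally spaced points $\xi_1\in[-1,1]$. It transmits $X_i=\sqrt P\,\xi_i$, where

$$\xi_{i+1}=\gamma\xi_i-\frac{\sqrt a\,\tilde Y_i+\sqrt b\,Y_{ri}}{\gamma}=\frac{\xi_i-\sqrt a\,Z_i-\sqrt b\,Z_{ri}}{\gamma}.$$

By induction, $\mathrm E\xi_i^2\le1$. Unrolling the recursion gives

$$\xi_1=\sqrt a\sum_{i=1}^n\gamma^{-i-1}\tilde Y_i+\sqrt b\sum_{i=1}^n\gamma^{-i-1}Y_{ri}+\gamma^{-n}\xi_{n+1}.\tag{20}$$

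The relay knows the second sum, whose second moment is bounded uniformly in $n$. It quantizes this sum on $[-n,n]$ with step $\gamma^{-n}$. It sends the index, of rate $\ln\gamma+o(1)$, in the next block, using a fresh Gaussian codebook.

The interference $g_{13}X_i+Z_i$ is independent of that codebook and index, and its empirical power converges to $1+a$. Under these conditions, nearest-neighbor decoding supports every rate below $\mathsf C(S_{23}/(1+a))$ [13]. This exceeds $\ln\gamma$ by hypothesis.

The destination thus recovers the indices and every $\tilde Y_i$. By (20), it estimates $\xi_1$ with an error that is $O(\gamma^{-n})$ in probability. Every $R<\ln\gamma=\mathsf C(a+b)$ is therefore achievable as the number of blocks grows. ∎

### 3.7. Proof of Corollary 1

In the converse of Section 3.4, take $X'=X$. We still have $I(X,X_r;Y)\le\mathsf C(A)$ and $I(X;Y_r|X_r)\le\mathsf C(b)$, and now $I(X;Y|V,X_r)=I(X;Y_1|V,X_r)$. The rest of that converse is unchanged, and (16) decides when $\Gamma^*<\Gamma_{\rm CS}$.

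In the two achievability proofs, take $X=U+W$ independent of $X_r$. Then $I(U,X_r;Y)=\frac12\ln\frac{1+A}{1+a'}$, so (18) and its consequences are unchanged. If $A\le a+b-2\sqrt a$, then (19) gives $\Gamma_{\rm d}\ge A$, which meets the cutset bound. ∎

## 4. Conclusion and final remarks

Once the sender observes the relay's output, the auxiliary variable in the strengthened cutset bound becomes a description that the sender can construct. The upper and lower bounds then differ only in condition (1). A noiseless broadcast component removes this condition, which gives an exact capacity formula. In the Gaussian channel, a superposition layer serves the same purpose at a cost that vanishes at high SNR.

The results also limit what can be proved without feedback. A converse that remains valid when the sender observes $Y_r$ cannot improve on $\mathsf C(\Gamma^*)$ by more than the gap in Theorem 4. Any larger improvement must use the sender's ignorance of the relay's noise.

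We have not determined the exact Gaussian capacity at every finite SNR. The capacity of a general discrete memoryless channel with partial feedback also remains open when there is no noiseless broadcast component.

## Appendix. A coupling lemma

The following is a one-dimensional case of the conditional transportation inequality in [8]. We include a proof for completeness.

**Lemma 1.** *Let $Z$ be standard normal, and suppose that $\varepsilon=I(\Theta;Z)<\infty$. Then there is a standard normal $G$ that is a function of $(\Theta,Z)$, is independent of $\Theta$, and satisfies $\mathrm E[GZ]\ge e^{-\varepsilon}$.*

*Proof.* Since $\varepsilon<\infty$, the conditional law of $Z$ given $\Theta$ has a density almost surely. Let $\Psi_\Theta$ be its distribution function, and let $\Phi$ be the standard normal distribution function. Then $G=\Phi^{-1}(\Psi_\Theta(Z))$ is standard normal and independent of $\Theta$.

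Talagrand's inequality [14] states that the monotone coupling of a real random variable $\zeta$ with a standard normal $G$ satisfies

$$\mathrm E(\zeta-G)^2\le2D\big(P_\zeta\,\|\,\mathcal N(0,1)\big).$$

Apply it to $\zeta=tZ$ with $t>0$, conditionally on $\Theta$, and then average. Since $h(Z|\Theta)=\frac12\ln(2\pi e)-\varepsilon$, we obtain

$$t^2-2t\,\mathrm E[GZ]+1\le t^2-1+2\varepsilon-2\ln t.$$

Taking $t=e^{\varepsilon}$ gives the claim. ∎
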